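\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Cts}{\mathscr{C}}
\newcommand{\Germ}{\mathscr{O}}
\newcommand{\Kcn}{K^{\mathrm{cn}}}
\newcommand{\sol}{\blacksquare}
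\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\cofib}{cofib}

\title{Continuous \(K\)-theory via solidification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that solidifying the connective \(K\)-theory
  of an adically complete associative ring
  gives its continuous \(K\)-theory.
  For Banach algebras over nonarchimedean fields,
  we deduce that the condensed form of Rosenberg's conjecture
  on finite coefficients holds after solidification,
  and that the conjecture itself is equivalent
  to the continuity of \(K\)-theory for noncommutative rings.
  We also identify the solidified \(K\)-theory
  of any \(\RR\)-linear stable \(\infty\)-category
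  with its semitopological \(K\)-theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let \(A\) be an associative ring
that is complete with respect to an ideal~\(I\).
Besides its algebraic \(K\)-theory,
it has the continuous \(K\)-theory \(\varprojlim_m K(A/I^m)\),
which is accessible to trace methods.
The two are far apart already for \(A=\ZZ_p\):
The group \(K_2(\ZZ_p)\) is uncountable,
while its continuous counterpart is finite.

For a topological ring~\(A\),
the assignment \(S\mapsto\Kcn(\Cts(S;A))\)
on extremally disconnected sets
refines connective \(K\)-theory to a condensed spectrum,
again denoted by \(\Kcn(A)\).
Aoki~\cite{Aoki} proved that
when \(A\) is a real Banach algebra,
its solidification \(\Kcn(A)^{\sol}\)
is connective topological \(K\)-theory.
Our main result is the nonarchimedean counterpart:

\begin{Theorem}\label{main}
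  Let \(A\) be an associative ring
  and \(I\) the ideal generated by
  a finite weakly proregular sequence of central elements.
  Suppose that \(A\) is \(I\)-adically complete
  and give it the \(I\)-adic topology.
  Then the canonical map
  \begin{equation*}
    \Kcn(A)^{\sol}\to\varprojlim_m\Kcn(A/I^m)
  \end{equation*}
  is an equivalence of condensed spectra.
\end{Theorem}

The hypothesis (see Definition~\ref{wpr}) holds
for every central nonzerodivisor
and for every ideal of a commutative noetherian ring.
The statement is integral,
and the quotients \(A/I^m\) are arbitrary.
With invertible finite coefficients,
we need no hypothesis on the ideal; see Theorem~\ref{gabber}.

\begin{remark}\label{formal}
  When the quotients are finite,
  a statement of this kind is to be expected from the formula
  \(\ZZ[\varprojlim_m X_m]^{\sol}\simeq\varprojlim_m\ZZ[X_m]\)
  for finite sets~\(X_m\),
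  and we claim no novelty for that case.
  This formula fails for infinite sets.
  For distinct elements \(a_1,a_2,\dotsc\) of a field~\(k\),
  the sum \(\sum_j([a_j+t^j]-[a_j])\)
  lies in \(\varprojlim_m\ZZ[k[t]/t^m]\)
  but is not supported on a compact subset of \(k[[t]]\).
  Theorem~\ref{main} says that \(K\)-theory does not see this defect.
\end{remark}

Rosenberg~\cite{Rosenberg} conjectured that
algebraic and topological \(K\)-theory of a C*-algebra
agree with finite coefficients.
Aoki~\cite[Conjecture~7.1]{Aoki} proposed
the following extension:

\begin{conjecture}[Aoki]\label{conj}
  For a Banach ring~\(A\) and an integer \(n>0\) invertible in~\(A\),
  the condensed abelian group \(K_*(A;\ZZ/n)\)
  is discrete for \(*\geq0\).
\end{conjecture}

We use Theorem~\ref{main} to determine
what this means over a nonarchimedean field:

\begin{Theorem}\label{banach}
  Let \(F\) be a complete nonarchimedean field
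  with an element~\(\pi\) satisfying \(0<\lvert\pi\rvert<1\),
  and let \(n>0\) be invertible in~\(F\).
  Let \(A\) be an ultrametric Banach \(F\)-algebra with unit ball~\(B\).
  Then \(\Kcn(A)^{\sol}/n\) is discrete.
  Moreover, the following are equivalent:
  \begin{enumerate}
    \item[(i)]
      Conjecture~\ref{conj} holds for \(A\) and~\(n\).
    \item[(ii)]
      For each extremally disconnected set~\(S\),
      the ring \(R=\Cts(S;B)\) satisfies
      \begin{equation*}
        \Kcn(R)/n\xrightarrow{\ \simeq\ }\varprojlim_m\Kcn(R/\pi^m)/n.
      \end{equation*}
  \end{enumerate}
\end{Theorem}

In particular,
a statement about \(\QQ\)-algebras
is equivalent to one whose coefficients
are the residue characteristic:

\begin{corollary}\label{equiv}
  For a prime~\(p\), the following are equivalent:
  \begin{enumerate}
    \item[(i)]
      Conjecture~\ref{conj} holds for \(n=p\)
      and all ultrametric Banach \(\QQ_p\)-algebras.
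    \item[(ii)]
      The map \(\Kcn(R)/p\to\varprojlim_m\Kcn(R/p^m)/p\)
      is an equivalence
      for every \(p\)-adically complete \(p\)-torsion-free
      associative ring~\(R\).
  \end{enumerate}
\end{corollary}

\begin{remark}\label{earlier}
  For commutative~\(R\),
  statement~(ii) is a theorem of
  Clausen--Mathew--Morrow~\cite[Section~5]{CMM},
  extending work of Panin~\cite{Panin}
  and Geisser--Hesselholt~\cite{GHdvr}.
  Their proof goes through topological cyclic homology.
  Our proof of \(\text{(i)}\Rightarrow\text{(ii)}\) does not,
  and it deduces their theorem
  from Gabber rigidity in characteristic zero;
  see Remark~\ref{comm}.
  For discrete valuation rings,
  the idea of obtaining continuity from rigidity
  goes back to Suslin~\cite{Suslin} and Panin.
\end{remark}

\begin{remark}\label{short}
  We neither prove nor disprove Conjecture~\ref{conj},
  and we say nothing new about Rosenberg's conjecture for C*-algebras.
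  The unconditional part of Theorem~\ref{banach}
  is the weaker statement that
  discreteness holds after solidification.
\end{remark}

Lastly, we answer a question left open in~\cite[Section~5.2]{Aoki},
where the case of connective algebras is treated.
Here \(K\) is nonconnective \(K\)-theory.

\begin{Theorem}\label{cat}
  For any small \(\RR\)-linear stable \(\infty\)-category~\(\mathcal{C}\),
  the solidification of the condensed spectrum
  \(S\mapsto K(\mathcal{C}\otimes_{\RR}\Cts(S;\RR))\)
  is discrete and canonically equivalent to
  \(\lvert K(\mathcal{C}\otimes_{\RR}\Cts(\Delta^{\bullet};\RR))\rvert\).
\end{Theorem}

For complex categories,
this realization is Blanc's semitopological \(K\)-theory;
see~\cite{Blanc,AH}.

\subsection*{Organization}

In Section~\ref{s:tower},
we show that shrinking neighborhoods of a point
have vanishing solid homology in the limit.
In Section~\ref{s:rad},
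we transfer this to the \(K\)-theory of a shrinking ideal.
Theorem~\ref{main} then follows from pro excision,
as we explain in Section~\ref{s:cont}.
We prove Theorem~\ref{banach} in Section~\ref{s:dis}
and Theorem~\ref{cat} in Section~\ref{s:st}.

\section{Towers of condensed spectra}\label{s:tower}

\subsection{Recollection: solid spectra}

We follow~\cite[Section~2]{Aoki} and~\cite{Condensed}.
We fix a strong limit cardinal of uncountable cofinality
larger than the rings under consideration,
and only use extremally disconnected sets smaller than it.
A condensed spectrum is a presheaf of spectra on these sets
that takes finite coproducts to products.
Limits, colimits, and homotopy groups are computed pointwise.
Sheafification of presheaves preserves colimits and is t-exact.

Solid spectra are closed under limits and colimits
and include the discrete ones.
Solidification \((-)^{\sol}\) is left adjoint to their inclusion
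and preserves connective objects.
For a profinite set~\(T\),
the condensed spectrum \(\Sph[T]^{\sol}\otimes\ZZ\simeq\ZZ[T]^{\sol}\)
is concentrated in degree~\(0\), with
\begin{equation}\label{e:meas}
  \ZZ[T]^{\sol}(S)=\Hom(\Cts(T;\ZZ),\Cts(S;\ZZ)).
\end{equation}

\subsection{Negligible towers}

A tower \((E_m)_{m\geq1}\) in an additive category
is \emph{essentially zero}
if for each~\(m\) the transition map \(E_{m'}\to E_m\)
vanishes for some \(m'\geq m\).

\begin{definition}
  A tower \(E=(E_m)_m\) of connective condensed spectra
  is \emph{negligible} if \(\varprojlim_m E_m^{\sol}\simeq0\).
\end{definition}

\begin{lemma}\label{closure}
  For towers of connective condensed spectra, the following hold:
  \begin{enumerate}
    \item\label{i:two}
      If two terms of a cofiber sequence are negligible,
      so is the third.
    \item\label{i:approx}
      Suppose that for each~\(i\) there is a negligible tower~\(E'\)
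      and a map \(E'\to E\) or \(E\to E'\)
      with levelwise \(i\)-connective cofiber.
      Then \(E\) is negligible.
    \item\label{i:colim}
      Negligible towers are closed under geometric realizations.
      They are also closed under homotopy orbits
      for a discrete group~\(\Gamma\)
      such that \(B\Gamma\) has a model
      with finitely many cells in each dimension.
    \item\label{i:pro}
      If the tower \(\pi_iE\) is essentially zero for each~\(i\),
      then \(E\) is negligible.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The functor \(E\mapsto\varprojlim_m E_m^{\sol}\) is exact,
  which gives~\eqref{i:two}.
  It takes levelwise \(i\)-connective towers
  to \((i-1)\)-connective objects,
  which gives~\eqref{i:approx}.
  In~\eqref{i:colim},
  each skeleton is negligible by~\eqref{i:two},
  and the \(i\)th skeleton maps to the colimit
  with \((i+1)\)-connective cofiber.
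  In~\eqref{i:pro},
  the solidification of the tower \(\pi_iE\) is essentially zero,
  so \(\pi_iE\) is negligible.
  Hence so is each \(\tau_{\leq i}E\) by~\eqref{i:two},
  and we conclude by~\eqref{i:approx}.
\end{proof}

\subsection{Summing measures}

For a pointed space~\(U\),
we write \(\widetilde{\Sph}[U]=\cofib(\Sph[*]\to\Sph[U])\),
and similarly over~\(\ZZ\).
The following is the only place in the proof of Theorem~\ref{main}
where we compute a solidification:

\begin{proposition}\label{sum}
  Let \(X\) be an ultrametric space with a base point~\(0\),
  and let \(U_1\supset U_2\supset\dotsb\) be subspaces containing~\(0\)
  whose diameters tend to zero.
  Then the tower \((\widetilde{\Sph}[U_m])_m\) is negligible.
\end{proposition}

\begin{proof}
  Since the spectrum~\(\ZZ\)
  has finitely many cells in each dimension,
  tensoring with it commutes with limits
  of towers of connective objects.
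  It is also conservative on bounded below objects.
  So it suffices to show that
  \(\varprojlim_m\widetilde{\ZZ}[U_m]^{\sol}\)
  vanishes on each extremally disconnected set~\(S\).

  A subspace \(U\subset X\), viewed as a condensed set,
  is the filtered union of its compact subsets~\(T\),
  which are profinite.
  The restriction \(\Cts(X;\ZZ)\to\Cts(T;\ZZ)\) is surjective:
  A continuous function on~\(T\)
  is constant on balls of some fixed radius,
  and such balls partition~\(X\).
  By~\eqref{e:meas},
  \(\widetilde{\ZZ}[U_m]^{\sol}(S)\) is therefore concentrated in degree~\(0\).
  It is the group~\(M_m\) of additive maps
  \(\mu\colon\Cts(X;\ZZ)\to\Cts(S;\ZZ)\)
  that satisfy \(\mu(1)=0\)
  and factor through the restriction
  to some compact subset of~\(U_m\).
  We must show that
  \begin{equation*}
    \partial\colon\prod_m M_m\to\prod_m M_m,
    \qquad
    (\mu_m)_m\mapsto(\mu_m-\mu_{m+1})_m
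  \end{equation*}
  is bijective.

  Take \((\mu_m)_m\), with \(\mu_m\) supported on a compact set \(T_m\subset U_m\).
  Any \(f\in\Cts(X;\ZZ)\) is constant on~\(U_m\) for large~\(m\),
  and then \(\mu_m(f)=0\).
  So \(\sum_{j\geq m}\mu_j\) is a well-defined additive map.
  It is supported on \(\{0\}\cup\bigcup_{j\geq m}T_j\),
  which is a compact subset of~\(U_m\)
  because the diameters tend to zero.
  Thus \((\mu_m)_m\mapsto(\sum_{j\geq m}\mu_j)_m\)
  is an endomorphism of \(\prod_m M_m\).
  It is a two-sided inverse of~\(\partial\),
  as the sums telescope after evaluation on each~\(f\).
\end{proof}

\section{\texorpdfstring{\(K\)}{K}-theory of a shrinking ideal}\label{s:rad}

\begin{definition}
  A \emph{complete filtered ring} is an associative ring~\(A\)
  with two-sided ideals \(I_1\supset I_2\supset\dotsb\)
  such that \(A=\varprojlim_m A/I_m\)
  and each \(I_1/I_m\) is nilpotent.
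  We give~\(A\) the ultrametric determined by the filtration.
\end{definition}

A nonunital ring~\(J\) is \emph{radical}
if \(1+J\) is a group under multiplication.
The same then holds for \(\Mat_r(J)\).
For such~\(J\), we put
\begin{equation*}
  k(J)=\cofib(\tau_{\geq1}K(\ZZ)\to\tau_{\geq1}K(\ZZ\ltimes J))
  \simeq\tau_{\geq1}K(\ZZ\ltimes J,J).
\end{equation*}
In a complete filtered ring,
each \(\Cts(S;I_m)\) is radical by the geometric series.
For a functor~\(G\) from radical rings to connective spectra,
we write \(G\langle I_m\rangle\)
for the sheafification of \(S\mapsto G(\Cts(S;I_m))\).

\begin{theorem}\label{rad}
  For a complete filtered ring,
  the tower \((k\langle I_m\rangle)_m\) is negligible.
\end{theorem}

The proof resolves~\(k\) by functors of the form \(J\mapsto\widetilde{\Sph}[J^{\times d}]\),
finitely many in each degree.
This is the pseudocoherence argument of~\cite[Section~4]{CMM},
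which does not need commutativity.
We use three known facts:

\begin{enumerate}
  \item[(a)]
    The space \(B\GL_r(\ZZ)\) has a model
    with finitely many cells in each dimension~\cite{Raghunathan}.
  \item[(b)]
    If a ring~\(R\) has stable rank at most~\(2\),
    then \(H_i(\GL_r(R);\ZZ)\to H_i(\GL(R);\ZZ)\)
    is bijective for \(r\geq2i+2\)~\cite{vdK}.
    This applies to \(R=\ZZ\ltimes J\),
    since dividing by a radical ideal
    does not change the stable rank.
  \item[(c)]
    A connective spectrum~\(E\) is functorially
    the geometric realization of a simplicial spectrum
    whose terms are finite sums of functors
    \(\Sph[(\Omega^{\infty}E)^{\times d}]\)~\cite[Section~4.1]{Aoki}.
\end{enumerate}

\begin{proof}
  For a functor~\(Y\) from radical rings to animas,
  set \(G_Y(J)=\cofib(\Sph[Y(0)]\to\Sph[Y(J)])\).
  Say that \(Y\) is \emph{good}
  if \((G_Y\langle I_m\rangle)_m\) is negligible.

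  For \(Y(J)=J^{\times d}\),
  we have \(G_Y\langle I_m\rangle=\widetilde{\Sph}[I_m^{\times d}]\),
  so \(Y\) is good by Proposition~\ref{sum}.

  Fix \(r\) and~\(d\), and consider the group \(N(J)=(1+\Mat_r(J))^{\times d}\).
  As a pointed set, it is naturally a finite power of~\(J\).
  Hence each term of its bar construction is good,
  and \(BN\) is good by Lemma~\ref{closure}\,\eqref{i:colim}.

  With \(\Gamma=\GL_r(\ZZ)^{\times d}\),
  we have \(\GL_r(\ZZ\ltimes J)^{\times d}=N(J)\rtimes\Gamma\).
  So for \(Y(J)=B\GL_r(\ZZ\ltimes J)^{\times d}\),
  the functor \(G_Y\) is \((G_{BN})_{h\Gamma}\).
  This \(Y\) is good by~(a) and Lemma~\ref{closure}\,\eqref{i:colim}.

  The range in~(b) is independent of~\(J\).
  Letting \(r\to\infty\) and using Lemma~\ref{closure}\,\eqref{i:approx},
  we see that \(B\GL(\ZZ\ltimes J)^{\times d}\) is good.
  The natural map
  \(B\GL(\ZZ\ltimes J)\to\Omega^{\infty}\tau_{\geq1}K(\ZZ\ltimes J)\)
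  is a homology equivalence.
  Therefore,
  \((\Omega^{\infty}\tau_{\geq1}K(\ZZ\ltimes J))^{\times d}\)
  is good for each~\(d\).

  By~(c), the functor~\(k\) is a geometric realization
  of finite sums of the corresponding functors~\(G_Y\).
  We conclude by Lemma~\ref{closure}\,\eqref{i:colim}.
\end{proof}

\section{Comparison with continuous \texorpdfstring{\(K\)}{K}-theory}\label{s:cont}

Let \(A\) be a complete filtered ring.
We write \(\Kcn(A,I_m)\) for the fiber
of the map of condensed spectra \(\Kcn(A)\to\Kcn(A/I_m)\).
The target is discrete, hence solid,
because \(\Cts(S;A/I_m)\) is a filtered colimit
of finite powers of \(A/I_m\).
We thus have fiber sequences
\begin{equation}\label{e:fib}
  \Kcn(A,I_m)^{\sol}\to\Kcn(A)^{\sol}\to\Kcn(A/I_m).
\end{equation}
The ring \(R=\Cts(S;A)\) is a complete filtered ring
for the ideals \(J_m=\Cts(S;I_m)\).
So \(R\to R/J_m\) is bijective on~\(K_0\) and surjective on~\(K_1\),
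and \(\Kcn(A,I_m)(S)\simeq\tau_{\geq1}K(R,J_m)\).
The maps \(\ZZ\ltimes J_m\to R\) induce a map of towers
\begin{equation}\label{e:exc}
  k\langle I_m\rangle\to\Kcn(A,I_m).
\end{equation}
By Theorem~\ref{rad},
what remains is to control the cofiber of~\eqref{e:exc}.

\subsection{Integral comparison}

\begin{definition}\label{wpr}
  For central elements \(x=(x_1,\dots,x_d)\) of~\(A\)
  and an \(A\)-module~\(M\),
  let \(\Kos(x^m;M)\) be the Koszul complex of \(x_1^m,\dots,x_d^m\).
  We call \(x\) \emph{weakly proregular on~\(M\)}
  if the tower \((H_i\Kos(x^m;M))_m\)
  is essentially zero for each \(i\geq1\).
  We omit~\(M\) when \(M=A\).
\end{definition}

We use pro excision in the following form,
due to Geisser--Hesselholt~\cite{GHbi} and Morrow~\cite[Theorem~0.2]{Morrow};
see also~\cite[Section~2]{LT}:

\begin{theorem}[Geisser--Hesselholt, Morrow]\label{proexc}
  Let \(J\) be a two-sided ideal of an associative ring~\(R\)
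  such that \((\Tor_i^R(R/J^m,R/J^m))_m\)
  is essentially zero for each \(i\geq1\).
  Let \(R'\to R\) be a ring map
  that carries an ideal of~\(R'\) isomorphically onto~\(J\).
  Then \((K_i(R',J^m))_m\to(K_i(R,J^m))_m\)
  has essentially zero kernel and cokernel for each~\(i\).
\end{theorem}

\begin{lemma}\label{tor}
  In the situation of Theorem~\ref{main},
  let \(R=\Cts(S;A)\) for a profinite set~\(S\)
  and \(J=IR\).
  Then \(J^m=\Cts(S;I^m)\),
  and \(J\) satisfies the hypothesis of Theorem~\ref{proexc}.
\end{lemma}

\begin{proof}
  Let \(x\) be the given generators of~\(I\)
  and put \(M=\Cts(S;\ZZ)\otimes A\),
  so that \(R=\varprojlim_m M/I^mM\).
  As \(\Cts(S;\ZZ)\) is flat over~\(\ZZ\),
  the sequence~\(x\) is weakly proregular on~\(M\).
  Hence \(R\) is also the derived completion
  \(\varprojlim_m\Kos(x^m;M)\) of~\(M\),
  and \(\Kos(x^m;M)\to\Kos(x^m;R)\) is an equivalence.
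  On~\(H_0\), this gives \(R/J^m=M/I^mM=\Cts(S;A/I^m)\),
  which is the first claim.
  It also shows that \(x\) is weakly proregular on~\(R\).

  Consequently, \(\Kos(x^m;R)\to R/J^m\)
  is a pro-isomorphism on homology.
  So the tower \(\Tor_i^R(R/J^m,R/J^m)\)
  is pro-isomorphic to \(H_i\Kos(x^m;R/J^m)\).
  In degrees \(i\geq1\),
  the transition map from \(2m\) to~\(m\) in these Koszul complexes
  is given by nonempty products of the elements~\(x_j^m\),
  and so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  We take \(I_m=I^m\).
  For an extremally disconnected set~\(S\),
  with \(R\) and~\(J\) as in Lemma~\ref{tor},
  put
  \begin{equation*}
    E_m(S)=\cofib(k(J^m)\to\tau_{\geq1}K(R,J^m)).
  \end{equation*}
  The cofiber of~\eqref{e:exc} is the sheafification of~\(E_m\).

  We first show that \((\pi_iE_m(S))_m\)
  is essentially zero for fixed \(S\) and~\(i\).
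  Fix \(m\) and~\(j\), and apply Theorem~\ref{proexc}
  to the ideal~\(J^m\) and the map \(\ZZ\ltimes J^m\to R\).
  We obtain \(m'\geq m\) with two properties.
  First, the image of \(K_j(R,J^{m'})\) in \(K_j(R,J^m)\)
  comes from \(K_j(\ZZ\ltimes J^m,J^m)\).
  Second, the kernel of
  \(K_j(\ZZ\ltimes J^m,J^{m'})\to K_j(R,J^{m'})\)
  dies in \(K_j(\ZZ\ltimes J^m,J^m)\).
  The transition map \(\pi_jk(J^{m'})\to\pi_jk(J^m)\)
  factors through \(K_j(\ZZ\ltimes J^m,J^{m'})\).
  Hence \((\pi_jk(J^m))_m\to(K_j(R,J^m))_m\)
  has essentially zero kernel and cokernel for \(j\geq1\),
  which proves the claim.

  This vanishing is uniform in~\(S\).
  Otherwise there are \(i\) and~\(m\),
  and for each \(m'\geq m\) a set~\(S_{m'}\),
  such that \(\pi_iE_{m'}(S_{m'})\to\pi_iE_m(S_{m'})\) is nonzero.
  Each~\(S_{m'}\) is then a retract of
  the extremally disconnected set \(\beta(\coprod_{m'}S_{m'})\),
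  and the claim fails for the latter.

  Since sheafification is t-exact,
  Lemma~\ref{closure}\,\eqref{i:pro} shows that
  the cofiber of~\eqref{e:exc} is negligible.
  By Theorem~\ref{rad}, so is \((\Kcn(A,I^m))_m\).
  The theorem follows by taking the limit of~\eqref{e:fib}.
\end{proof}

\begin{remark}
  Nonpositive \(K\)-groups are invariant under nilpotent extensions,
  so the target in Theorem~\ref{main}
  is the connective cover of \(\varprojlim_m K(A/I^m)\).
  Efimov~\cite{Efimov} has described such limits
  as the \(K\)-theory of categories of nuclear modules.
\end{remark}

\subsection{Recollection: two excision statements}

The following are used here and in Section~\ref{s:dis}:

\begin{enumerate}
  \item[(E1)]
    Let \(R\to R'\) be a ring map
    and \(\pi\) a central nonzerodivisor of both rings
    such that \(R/\pi\to R'/\pi\) is bijective.
    Then \(K\) takes the square formed by
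    \(R\), \(R'\), \(R[1/\pi]\), and \(R'[1/\pi]\)
    to a cartesian square.
    This is Karoubi's theorem; see~\cite{Weibel80}.
  \item[(E2)]
    On \(\ZZ[1/n]\)-algebras,
    \(K/n\) satisfies excision
    and is invariant under nilpotent extensions~\cite{Weibel81}.
\end{enumerate}

In degrees \(\leq0\),
relative \(K\)-groups satisfy excision
and vanish for nilpotent ideals, integrally.
So (E2) also holds for the \(1\)-connective covers
of relative \(K\)-theory.

\subsection{Rigidity after solidification}

With invertible coefficients,
we obtain a form of Gabber's theorem
for arbitrary complete filtered rings:

\begin{theorem}\label{gabber}
  Let \(A\) be a complete filtered ring in which \(n\) is invertible.
  Then the map \(\Kcn(A)^{\sol}/n\to\Kcn(A/I_1)/n\) is an equivalence.
\end{theorem}

\begin{proof}
  Let \(J\) be an ideal of a \(\ZZ[1/n]\)-algebra~\(R\).
  By~(E1) for \(\ZZ\ltimes J\to\ZZ\) and \(\pi=n\),
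  we have \(K(\ZZ\ltimes J,J)\simeq K(\ZZ[1/n]\ltimes J,J)\).
  By~(E2), the latter agrees with \(K(R,J)\) modulo~\(n\).
  Hence \eqref{e:exc} is an equivalence modulo~\(n\),
  and \((\Kcn(A,I_m)/n)_m\) is negligible by Theorem~\ref{rad}.
  This tower is constant by~(E2),
  so \(\Kcn(A,I_1)^{\sol}/n\) vanishes.
  Now use~\eqref{e:fib}.
\end{proof}

\begin{example}
  Theorem~\ref{gabber} applies to
  noncommutative formal power series rings,
  and to the Iwasawa algebra \(\ZZ_p[[G]]\)
  of any countably based pro-\(p\) group~\(G\).
  In the second case,
  \(\Kcn(\ZZ_p[[G]])^{\sol}/n\simeq K(\mathbf{F}_p)/n\)
  for \(n\) prime to~\(p\).
\end{example}

\section{Discreteness before solidification}\label{s:dis}

In this section,
\(B\) is a ring that is complete
with respect to a central nonzerodivisor~\(\pi\),
and \(A=B[1/\pi]\) is topologized so that \(B\) is open.
The unit ball in Theorem~\ref{banach} is of this form.

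For a condensed spectrum~\(E\),
let \(E^{\delta}\to E\) be the map
from the discrete spectrum on \(E(*)\).
For an ultrafilter~\(\mu\) on a set,
we put \(\Germ_{\mu}(B)=\varinjlim_{\Lambda\in\mu}\Cts(\beta\Lambda;B)\)
and define \(\Germ_{\mu}(A)\) similarly.
The stalk of \(\Kcn(B)\) at~\(\mu\) is \(\Kcn(\Germ_{\mu}(B))\).
By~\cite[Sections~2.2--2.3]{Aoki},
these stalks detect equivalences,
and \(E\) is discrete if and only if
each stalk maps equivalently to~\(E(*)\).

\subsection{The generic fiber}

\begin{proposition}\label{tate}
  The map
  \begin{equation*}
    \cofib(\Kcn(B)^{\delta}\to\Kcn(B))
    \to
    \cofib(\Kcn(A)^{\delta}\to\Kcn(A))
  \end{equation*}
  is an equivalence.
  Consequently,
  \begin{equation*}
    \Kcn(A)^{\sol}\simeq
    \Kcn(A)^{\delta}\amalg_{\Kcn(B)^{\delta}}\varprojlim_m\Kcn(B/\pi^m).
  \end{equation*}
\end{proposition}

\begin{proof}
  The element~\(\pi\) is a central nonzerodivisor of \(\Germ_{\mu}(B)\).
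  We have \(\Germ_{\mu}(B)/\pi=B/\pi\) since \(B/\pi\) is discrete,
  and \(\Germ_{\mu}(B)[1/\pi]=\Germ_{\mu}(A)\)
  since compact subsets of~\(A\) are bounded.
  By~(E1),
  the maps \(K(B)\to K(\Germ_{\mu}(B))\) and \(K(A)\to K(\Germ_{\mu}(A))\)
  have the same cofiber.
  Both are split by evaluation at~\(\mu\),
  so the same is true for the connective covers.
  This proves the first claim on stalks.
  The second follows by solidifying and applying Theorem~\ref{main}.
\end{proof}

This pushout is the connective form
of the continuous \(K\)-theory of a Tate ring; cf.~\cite{KST}.

\subsection{Finite coefficients}

\begin{lemma}\label{limdis}
  In the situation of Theorem~\ref{banach},
  the condensed spectrum \(\varprojlim_m\Kcn(B/\pi^m)/n\) is discrete.
\end{lemma}

\begin{proof}
  Discrete objects are closed under extensions,
  so we can assume that \(n=p\) is prime.
  If \(\lvert p\rvert=1\) in~\(F\),
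  the tower is constant by~(E2) and we are done.
  Otherwise \(0<\lvert p\rvert<1\),
  and we can replace~\(\pi\) with~\(p\).

  Let \(R\) be any \(p\)-torsion-free associative ring.
  The map \(\TC(R)/p\to\varprojlim_m\TC(R/p^m)/p\)
  is an equivalence;
  we recall the argument (cf.~\cite{GHdvr} and~\cite[Section~5]{CMM}).
  The tower \((p^mR\otimes\Sph/p)_m\) is essentially zero,
  so \(R\to(R/p^m)_m\) is a pro-equivalence modulo~\(p\).
  The same then holds for each tensor power over~\(\Sph\),
  and for each truncation of \(\THH/p\).
  Homotopy fixed points and orbits for the circle
  commute with limits of towers of connective spectra.
  The claim thus follows
  from the Nikolaus--Scholze formula for~\(\TC\)~\cite{NS}.

  Combining this with McCarthy's theorem~\cite{McCarthy}
  for the nilpotent extensions \(R/p^m\to R/p\),
  we obtain
  \begin{equation*}
    \varprojlim_m\Kcn(R/p^m)/p
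    \simeq
    \Phi(R):=\Kcn(R/p)/p\times_{\TC(R/p)/p}\TC(R)/p.
  \end{equation*}
  The functor~\(\Phi\) preserves filtered colimits
  by~\cite[Theorem~G]{CMM}.
  It also inverts every map of \(p\)-torsion-free rings
  that is bijective modulo~\(p\),
  since such a map is an equivalence on \(\THH/p\).
  The condensed spectrum in question is \(S\mapsto\Phi(\Cts(S;B))\).
  Its stalk at~\(\mu\) is therefore
  \(\Phi(\Germ_{\mu}(B))\simeq\Phi(B)\),
  so it is discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{banach}]
  The discreteness of \(\Kcn(A)^{\sol}/n\)
  follows from Proposition~\ref{tate} and Lemma~\ref{limdis}.

  The condensed groups \(K_0(A)\) and \(K_{-1}(A)\) are discrete
  by~\cite[Section~7.1]{Aoki} and~\cite{AokiNeg}.
  So (i) says that \(\Kcn(A)/n\) is discrete.
  By Proposition~\ref{tate},
  this holds if and only if \(\Kcn(B)/n\) is discrete.
  By Theorem~\ref{main},
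  statement~(ii) says that
  \(\Kcn(B)/n\to\Kcn(B)^{\sol}/n\) is an equivalence,
  i.e., that \(\Kcn(B)/n\) is solid.
  Discrete spectra are solid, so (i) implies~(ii).
  Conversely, (ii) implies~(i) by Lemma~\ref{limdis}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equiv}]
  A ring~\(R\) as in~(ii) is the unit ball of \(R[1/p]\)
  for the \(p\)-adic gauge norm,
  so (i) implies~(ii) by Theorem~\ref{banach} with \(S=*\).
  Conversely,
  if \(B\) is the unit ball of an ultrametric Banach \(\QQ_p\)-algebra,
  each \(\Cts(S;B)\) is \(p\)-adically complete and \(p\)-torsion-free.
  So (ii) implies~(i) by the same theorem.
\end{proof}

\begin{remark}\label{comm}
  When \(A\) is a commutative Banach \(\QQ_p\)-algebra,
  the kernel of \(\Germ_{\mu}(A)\to A\) is a henselian ideal
  in a \(\QQ\)-algebra.
  Gabber's theorem~\cite{Gabber} then shows that
  \(\Kcn(A)/p\) is discrete,
  as noted in~\cite[Section~7]{Aoki}.
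  The implication \(\text{(i)}\Rightarrow\text{(ii)}\) above
  does not use Lemma~\ref{limdis}.
  We thus recover statement~(ii) of Corollary~\ref{equiv}
  for commutative~\(R\) without trace methods.
\end{remark}

\section{Comparison with semitopological \texorpdfstring{\(K\)}{K}-theory}\label{s:st}

Theorem~\ref{cat} uses very little about \(K\)-theory,
and we prove it for all finitary functors.

We first recall the comparison map from~\cite[Section~5]{Aoki}.
Let \(P\) be an accessible presheaf of spectra
on compact Hausdorff spaces,
and \(P^{\mathrm{con}}\) the associated condensed spectrum.
Solid spectra are \([0,1]\)-homotopy invariant,
so \(P\to(P^{\mathrm{con}})^{\sol}\) induces a natural map
\begin{equation}\label{e:hom}
  \lvert P(\Delta^{\bullet})\rvert\to(P^{\mathrm{con}})^{\sol}(*).
\end{equation}
Suppose that \(P(T)=\Sph[\Cts(T;X)]\)
for a locally contractible locally compact Hausdorff space~\(X\).
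Then \((P^{\mathrm{con}})^{\sol}\) is discrete
and \eqref{e:hom} is an equivalence,
by~\cite[Sections~4.3 and~5.2]{Aoki}.

\begin{theorem}\label{finitary}
  Let \(G\) be a functor
  from commutative \(\RR\)-algebras to spectra
  that preserves filtered colimits,
  and put \(P(T)=G(\Cts(T;\RR))\).
  Then \((P^{\mathrm{con}})^{\sol}\) is discrete
  and \eqref{e:hom} is an equivalence.
\end{theorem}

\begin{proof}
  The functor \(G\mapsto(P^{\mathrm{con}})^{\sol}\) preserves colimits,
  and so do both sides of~\eqref{e:hom}.
  Discrete spectra are closed under colimits and shifts.
  Hence the class of functors~\(G\) satisfying the conclusion
  is closed under colimits and shifts.

  A functor preserving filtered colimits
  is left Kan extended from finitely presented algebras.
  Such functors are therefore generated under colimits and shifts
  by \(G=\Sph[\Hom(R_0,-)]\)
  with \(R_0\) finitely presented.
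  For this~\(G\),
  we have \(P(T)=\Sph[\Cts(T;X)]\),
  where \(X\) is the real algebraic set defined by~\(R_0\).
  Real algebraic sets are locally compact and triangulable,
  so the case recalled above applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cat}]
  Apply Theorem~\ref{finitary} to \(G(R)=K(\mathcal{C}\otimes_{\RR}R)\).
  This functor also preserves finite products,
  so \(P^{\mathrm{con}}\) agrees with~\(P\)
  on extremally disconnected sets.
\end{proof}

\end{document}
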